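\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}

\title{A short proof of Brazitikos's quantitative Helly theorem,\\ with $4n$ bodies and ratio $4n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brazitikos proved that if finitely many convex bodies in $\R^n$ intersect in a body $P$, then some $O(n)$ of them intersect inside a homothet of $P$ of ratio $O(n^{3/2})$. We give a one-page proof that uses only the Brunn--Minkowski inequality. It gives fewer than $4n$ bodies and ratio $4n$. The idea is to minimize the volume of an enclosing polytope while paying a constant factor for each facet. An example shows that the linear order of the ratio is optimal.
\end{abstract}

\section{Introduction}

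A \emph{convex body} is a compact convex set with non-empty interior, and $|\cdot|$ denotes volume.

\begin{theorem}\label{main}
Let $\{P_i:i\in I\}$ be a non-empty family of convex bodies in $\R^n$ whose intersection $P$ has non-empty interior. Then there are $s<4n$, indices $i_1,\dots,i_s\in I$ and a point $z\in -P$ such that
\[
z+P_{i_1}\cap\dots\cap P_{i_s}\subseteq 4n\,(z+P).
\]
\end{theorem}

The main theorem of Brazitikos \cite[Theorem 1.3]{Bra} asserts this inclusion for finite families, with $s\le\alpha n$ and ratio $cn^{3/2}$, where $\alpha$ and $c$ are unspecified absolute constants. Since $z+P$ is convex and contains the origin, Theorem~\ref{main} implies it with $\alpha=c=4$. It also gives
\[
\operatorname{diam}(P_{i_1}\cap\dots\cap P_{i_s})\le 4n\operatorname{diam}P .
\]

\paragraph{Previous results.}
Quantitative Helly theorems go back to B\'ar\'any, Katchalski and Pach \cite{BKP}. Brazitikos's proof passes to the polar body and takes John's decomposition of the identity. It sparsifies this decomposition by a theorem of Srivastava \cite{Sri}, which refines the barrier method of Batson, Spielman and Srivastava \cite{BSS}. It then repairs the barycenter using Carath\'eodory's theorem. Fernandez Vidal, Galicer and Merzbacher \cite{FGM} replaced Srivastava's theorem by a stronger one of Friedland and Youssef, and obtained bounds that are sensitive to the number of selected sets.

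Short elementary arguments based on simplices of maximal volume select only $2n$ sets, but they do not reach the exponent $3/2$. Ivanov and Nasz\'odi \cite{IN} obtained the factor $(2n)^3$. Almendra-Hern\'andez, Ambrus and Kendall \cite{AAK} obtained containment in a homothet of ratio $-2n^2$.

Recent sparsification theorems of Lau, Wang and Zhou \cite{LWZ} and of Friedland \cite{Fri} preserve linear equations exactly, and \cite{Fri} uses this to obtain the optimal order of the volume loss for $O(n)$ sets. These theorems also yield a homothety ratio $O(n)$.\footnote{Put $P$ in John's position. Sparsification gives $O(n)$ contact points $u_j$ and weights $w_j>0$ with $\sum w_j=n$, $\sum w_ju_j=0$ and $\sum w_ju_j\otimes u_j\succeq\frac12 \mathrm{Id}$. If $\langle x,u_j\rangle\le1$ for all $j$, then $0\le\sum w_j(1-\langle x,u_j\rangle)(\|x\|+\langle x,u_j\rangle)\le n\|x\|-\frac12\|x\|^2$, so $\|x\|\le 2n$.} In this route, as in \cite{Bra,FGM}, the main work lies in the sparsification theorem.

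\paragraph{What is new.}
The main contribution is the proof in Section~\ref{sec:proof}. It needs no sparsification theorem, and it uses no matrices, John ellipsoid, polarity or Carath\'eodory theorem. The number of sets is bounded by packing disjoint layers into a thin shell (Lemma~\ref{drop}). To my knowledge, the explicit pair of bounds $(4n,4n)$ is also new. So is Proposition~\ref{lower}, which shows that with $O(n)$ sets the ratio must be linear, whichever center is used. We do not settle the conjecture of \cite{BKP} that $2n$ sets suffice to control the diameter up to a factor $O(\sqrt n)$.

The idea of adding constraints that cut deeply and dropping those that matter little comes from Vaidya's cutting-plane algorithm \cite{Vai}, which uses a log-determinant potential. We use volume itself, as in the center-of-gravity method \cite{Lev,New}. Lemma~\ref{cut} is a standard type of estimate for that method.

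\section{Proof of Theorem \ref{main}}\label{sec:proof}

We use the Brunn--Minkowski inequality \cite[Section 7.1]{Sch} in the form
\[
|(1-\theta)A+\theta B|\ge|A|^{1-\theta}|B|^\theta
\]
for non-empty compact convex sets $A,B$ and $0<\theta<1$. It has two classical consequences. Let $K$ be a convex body, let $\ell\ne0$ be a linear functional, and put $G(t)=|K\cap\{\ell\ge t\}|$.
\begin{itemize}
\item[(A)] \emph{$G$ is log-concave.} Indeed, the caps $C_t=K\cap\{\ell\ge t\}$ satisfy $(1-\theta)C_a+\theta C_b\subseteq C_{(1-\theta)a+\theta b}$.
\item[(B)] (Gr\"unbaum \cite{Gru}.) \emph{If $K$ has volume $1$ and centroid $0$, then $G(0)\ge1/e$.} We recall a well-known derivation. If $X$ is uniform in $K$, then $G(\ell(X))$ is uniform in $(0,1)$. So (A) and Jensen's inequality give $\ln G(0)\ge\mathbb E\ln G(\ell(X))=-1$.
\end{itemize}

\begin{lemma}[Adding a half-space]\label{cut}
Let $Q$ be a convex body with volume $1$ and centroid $0$. If a closed half-space $H$ does not contain $\frac1{4n}Q$, then $|Q\cap H|\le 1-\frac3{4e}$.
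\end{lemma}

\begin{proof}
Write $H=\{\ell\le b\}$ and $\delta=\frac1{4n}$, and take $p\in Q$ with $\ell(\delta p)>b$. The set
\[
\delta p+(1-\delta)\bigl(Q\cap\{\ell\ge0\}\bigr)
\]
lies in $Q\setminus H$. By (B), its volume is at least $(1-\delta)^n/e\ge(1-n\delta)/e=\frac3{4e}$.
\end{proof}

\begin{lemma}[Dropping a half-space]\label{drop}
Let $Q=\{\ell_1\le1,\dots,\ell_s\le1\}$ be a polytope with volume $1$ and centroid $0$, where the $\ell_j$ are non-zero linear functionals. Let $Q_j$ be the set, possibly unbounded, obtained by omitting the $j$th inequality. If $|Q_j|>1+\frac1e$ for every $j$, then $s<4n$.
\end{lemma}

\begin{proof}
Fix $j$. By continuity there is $r>1$ for which the convex body $K_j=Q_j\cap rQ$ has volume exactly $1+\frac1e$. Put $G(t)=|K_j\cap\{\ell_j\ge t\}|$. Since $K_j\cap\{\ell_j\le1\}=Q$, we have $G(1)=1/e$, and (B) applied to $Q$ gives $G(0)\ge2/e$. By (A), for every $\varepsilon>0$,
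\[
G(1+\varepsilon)\le G(1)\bigl(G(1)/G(0)\bigr)^{\varepsilon}\le 2^{-\varepsilon}/e .
\]
So the layer $L_j=K_j\cap\{1<\ell_j\le1+\varepsilon\}$ has volume at least $(1-2^{-\varepsilon})/e$.

A point of $L_j$ violates the $j$th inequality and no other. Hence the layers $L_1,\dots,L_s$ are disjoint. They all lie in $(1+\varepsilon)Q\setminus Q$, so
\[
s\,(1-2^{-\varepsilon})/e\le(1+\varepsilon)^n-1 .
\]
Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives $s\le en/\ln2<4n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal H$ be the set of all closed half-spaces that contain at least one $P_i$, so that $\bigcap\mathcal H=P$. Define the \emph{cost} of a finite set $S\subseteq\mathcal H$ to be
\[
\Bigl(\frac{11}8\Bigr)^{\#S}\,\Bigl|\bigcap S\Bigr| .
\]
Every cost is at least $|P|>0$. Some cost is finite, because any one $P_i$ lies in a box. Since $\frac83<e<\frac{11}4$, we can fix $\eta<1$ with
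\[
\tfrac{11}8\,\eta>1+\tfrac1e\qquad\text{and}\qquad \tfrac8{11}\,\eta>1-\tfrac3{4e}.
\]
Choose $S=\{H_1,\dots,H_s\}$ of nearly minimal cost, in the sense that every cost is at least $\eta$ times the cost of $S$. Put $Q=\bigcap S$. Translate and scale the whole family so that $Q$ has centroid $0$ and volume $1$. Then $0$ is interior to $Q$, so each $H_j$ has the form $\{\ell_j\le1\}$.

Comparing $S$ with $S\setminus\{H_j\}$ gives $|Q_j|\ge\frac{11}8\eta>1+\frac1e$ for every $j$. By Lemma~\ref{drop}, $s<4n$.

Comparing $S$ with $S\cup\{H\}$ gives $|Q\cap H|\ge\frac8{11}\eta>1-\frac3{4e}$ for every $H\in\mathcal H$. By Lemma~\ref{cut}, every $H\in\mathcal H$ contains $\frac1{4n}Q$. Thus $0\in\frac1{4n}Q\subseteq P$.

Finally, choose $i_j$ with $P_{i_j}\subseteq H_j$. Then $P_{i_1}\cap\dots\cap P_{i_s}\subseteq Q\subseteq4nP$. In the original coordinates this is the required inclusion, with $-z$ the centroid of $Q$.
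\end{proof}

\section{Two complements}

Nothing in this section is needed for Theorem~\ref{main}.

\subsection{The linear order is optimal}

\begin{proposition}\label{lower}
For every $\alpha\ge1$ there is $c_\alpha>0$ with the following property. For every $n$ divisible by $3$, there is a finite family of convex bodies in $\R^n$, intersecting in a convex body $P$, such that if $R$ is the intersection of at most $\alpha n$ members and $z+R\subseteq\lambda(z+P)$ for some $z\in\R^n$ and $\lambda>0$, then $\lambda\ge c_\alpha n$.
\end{proposition}

\begin{proof}
Fix an even integer $N\ge6\alpha$. Let $U$ be a set of $N$ equally spaced unit vectors in $\R^2$, so that $U=-U$, and put $\rho=1/\cos(2\pi/N)\in(1,2]$. Write $n=3k$ and use coordinates $(y_j,t_j)\in\R^2\times\R$, $1\le j\le k$. Let
\[
D=\Bigl\{\|y_j\|\le2\text{ and }t_j\ge0\text{ for all }j,\quad \sum_jt_j\le1\Bigr\}.
\]
The family consists of the bodies $P_{j,u}=D\cap\{\langle y_j,u\rangle\le t_j\}$ for $1\le j\le k$ and $u\in U$. The point with all $y_j=0$ and all $t_j=1/(2k)$ is interior to their intersection $P$.

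At most $\alpha n\le kN/2$ bodies are selected. So for at least $k/2$ indices $j$, some $P_{j,u}$ is not selected. For such a pair $(j,u)$, let $x$ be the point with $(y_j,t_j)=(\rho u,1)$ and all other coordinates zero. Since $\langle\rho u,u'\rangle\le1$ for $u'\in U\setminus\{u\}$, we have $x\in R\setminus P$. In particular $|R|>|P|$, so $\lambda>1$.

Put $w=-z$. By hypothesis, the contraction $T(v)=(v+(\lambda-1)w)/\lambda$ maps $R$, and hence $P$, into $P$. Its fixed point $w$ therefore lies in $P$. The linear functional $f=t_j-\langle y_j,u\rangle$ satisfies $0\le f\le2t_j$ on $P$, because $\pm u\in U$. From $f(Tx)\ge0$ and $f(x)=1-\rho$ we get
\[
\rho-1\le(\lambda-1)f(w)\le2(\lambda-1)\,t_j(w).
\]
Summing over these indices $j$ gives $(\rho-1)k/2\le2(\lambda-1)$. So we may take $c_\alpha=(\rho-1)/12$.
\end{proof}

\subsection{The symmetric case}

For origin-symmetric sets and any $d>1$, Brazitikos \cite[Theorem 1.2]{Bra} selects at most $dn$ sets with ratio $\gamma_d\sqrt n$, where $\gamma_d=(\sqrt d+1)/(\sqrt d-1)$. His proof relies on \cite{BSS} through a lemma of Barvinok. For completeness we note that this result also has a short direct proof. It is the known exchange argument for rectangular maximum-volume submatrices and volumetric spanners \cite{MO,BMV}, and we claim no novelty for it.

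\begin{proposition}\label{sym}
Let $\{P_i:i\in I\}$ be a finite family of closed origin-symmetric convex sets in $\R^n$ whose intersection $P$ has non-empty interior. Let $d>1$ and $s=\lfloor dn\rfloor$. Then there are $i_1,\dots,i_s\in I$, not necessarily distinct, with
\[
P_{i_1}\cap\dots\cap P_{i_s}\subseteq\sqrt{\tfrac{dn}{d-1}}\;P .
\]
\end{proposition}

\begin{proof}
The union of polars $C=\bigcup_iP_i^\circ$ is compact, and $P=\{x:|\langle v,x\rangle|\le1\text{ for all }v\in C\}$. Let $E$ be the span of $C$ and let $r=\dim E\le n$. The case $r=0$ is trivial, so assume $r\ge1$. Choose $v_1,\dots,v_s\in C$, repetitions allowed, to maximize the determinant of the operator $A=\sum_{j=1}^sv_j\otimes v_j$ on $E$. This determinant is positive because $s\ge r$.

For $v_0\in C$ put $B=A+v_0\otimes v_0$. By maximality,
\[
(s+1)\det A\ge\sum_{j=0}^s\det(B-v_j\otimes v_j)
=\det B\,\sum_{j=0}^s\bigl(1-\langle B^{-1}v_j,v_j\rangle\bigr)=(s+1-r)\det B .
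\]
Since $\det B=(1+\langle A^{-1}v_0,v_0\rangle)\det A$, this gives $\langle A^{-1}v_0,v_0\rangle\le r/(s+1-r)\le1/(d-1)$.

Choose $i_j$ with $v_j\in P_{i_j}^\circ$. For $x\in P_{i_1}\cap\dots\cap P_{i_s}$ and any $v_0\in C$, the Cauchy--Schwarz inequality gives
\[
\langle v_0,x\rangle^2\le\langle A^{-1}v_0,v_0\rangle\sum_{j=1}^s\langle v_j,x\rangle^2\le\frac{dn}{d-1}.\qedhere
\]
\end{proof}

Since $\sqrt{d/(d-1)}<\gamma_d$, Proposition~\ref{sym} implies \cite[Theorem 1.2]{Bra}. The strict inequality also covers sets that are not closed, because $\overline{P_i}\subseteq(1+\varepsilon)P_i$ for every $\varepsilon>0$.

\end{document}
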